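\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\title[A short proof of very weak well-posedness]
{On the wave equation with non-negative distributional coefficients: a short proof of very weak well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Garetto's theorem that the wave equation with non-negative, compactly supported, space-dependent distributional coefficients is very weakly well-posed. One scalar energy inequality replaces the hierarchy of first order systems in the original proof, and a dilation determines the dependence on the regularising parameter. No existence theorem for hyperbolic equations is quoted. The argument works for every non-negative mollifier and for a larger range of scales, which an example shows to be optimal.
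\end{abstract}

\maketitle

\section{Introduction}
This paper is about the Cauchy problem
\begin{equation}
\label{CP}
\begin{split}
\partial_t^2u-\sum_{i=1}^na_i(x)\partial^2_{x_i}u&=f(t,x),\quad t\in[0,T],\ x\in\R^n,\\
u(0,x)&=g_0,\\
\partial_tu(0,x)&=g_1,
\end{split}
\end{equation}
in which the $a_i$ are non-negative distributions. The coefficients may vanish, so the equation is only weakly hyperbolic, and the products $a_i\partial_{x_i}^2u$ need not be defined. The second obstacle is met by the very weak solutions of Garetto and Ruzhansky \cite{GR15}. These are nets $(u_\eps)_\eps$ which solve mollified problems and grow at most like a power of $\eps^{-1}$.

For smooth coefficients with bounded derivatives, \eqref{CP} falls within Oleinik's theory of weakly hyperbolic equations \cite{O70}. Distributional coefficients were treated by Garetto \cite{G21}, who built on the work of Spagnolo and Taglialatela \cite{ST07} in one space dimension. Her proof has three stages.
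\begin{itemize}
\item The equation is written as a first order system with a degenerate symmetriser and is differentiated repeatedly. Systems of sizes $n+1$, $n(n+1)$ and $n^2(n+1)$, together with an integro-differential Gr\"onwall lemma, bound $u$ in $H^2$. Higher orders are reached by iteration.
\item Solutions are obtained from the strictly hyperbolic theory by a compactness argument, and their supports are controlled by finite propagation speed.
\item The constants are followed through the iteration and are compensated by a doubly logarithmic regularising scale.
\end{itemize}
The later papers \cite{DGL23,G22} add lower order terms and keep the hierarchy of systems. We know of no shorter proof in the literature.

Our {\bf main result} is a direct proof of \cite[Theorem 5.3]{G21} (numbered as in the arXiv version):

\emph{if $a_i\in\E'(\R^n)$ and $a_i\ge0$ for $i=1,\dots,n$, $f\in C^\infty([0,T],\E'(\R^n))$ and $g_0,g_1\in\E'(\R^n)$, then \eqref{CP} has a very weak solution, unique modulo negligible nets.}

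We keep the regularised coefficients of \cite{G21}, zeros included, and replace the three stages as follows.
\begin{itemize}
\item For each $k$, a scalar energy containing $\Vert u\Vert_{H^k}^2$ satisfies $E'\le CE+\Vert f\Vert^2_{H^k}$ after one use of Leibniz' rule. No systems and no induction on $k$ are needed.
\item The same inequality holds for the Fourier truncations of the equation, which are ordinary differential equations, and shows that their solutions converge. Localisation is immediate, since a cut-off equal to $1$ near the supports of the coefficients commutes with the operator.
\item Since $a_i\ge0$, a dilation makes the mollified coefficients and all their derivatives bounded uniformly in $\eps$. The constants are then independent of $\eps$, and only the time interval grows.
\end{itemize}

The individual tools are classical. Absorbing first order commutator terms into a degenerate energy is Oleinik's idea \cite{O70}, and we carry it out with Glaeser's inequality \cite{Gl63}, as \cite{G21} does. The undifferentiated unknown is also included in the energies of \cite{DGL23,G22}, one system at a time. Fourier truncation is Friedrichs' method (see \cite[Chapter 4]{BCD11}). Logarithmic scales and scalar energies are familiar from Colombeau theory for symmetric or strictly hyperbolic problems \cite{LO91,DO16}. Our contribution is the short route through these tools and, as a by-product of the dilation, the optimal scale.

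Section \ref{sec_prelim} contains the definitions and Glaeser's inequality. Smooth coefficients are treated in Section \ref{sec_smooth}, and the proof is completed in Section \ref{sec_vw}. Section \ref{sec_appl}, which is not needed for the main result, covers convergence to the classical solution and the optimality of the scale.

\section{Preliminaries}
\label{sec_prelim}
We write $\partial_i=\partial_{x_i}$, and multi-indices always refer to $x$. The space $H^k=H^k(\R^n)$ carries the real inner product
\[
(v,w)_k=\sum_{|\alpha|\le k}\operatorname{Re}\int_{\R^n}\partial^\alpha v\,\overline{\partial^\alpha w}\,dx
\]
with norm $\Vert\cdot\Vert_k$, and $H^\infty=\bigcap_kH^k$. A smooth function belongs to $B^\infty(\R^n)$ if it is bounded together with each of its derivatives.

\subsection{Very weak solutions and very weak well-posedness}
The following notions are those of \cite[Section 2]{G21}. Nets are indexed by $\eps\in(0,1]$.

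\begin{definition}
A net $(v_\eps)_\eps$ in $C^\infty([0,T]\times\R^n)$ is \emph{moderate} if, for every compact $K\subset\R^n$, $l\in\N$ and $\alpha\in\N^n$,
\[
\sup_{[0,T]\times K}|\partial_t^l\partial^\alpha v_\eps|\le c\,\eps^{-N}
\]
with some $c,N$ independent of $\eps$. It is \emph{negligible} if each such supremum is at most $c_q\eps^q$ for every $q\in\N$. Nets in $C^\infty(\R^n)$ are regarded as constant in $t$.
\end{definition}

By Leibniz' rule, the product of a moderate net and a negligible net is negligible.

For $\rho>0$ put $\varphi_\rho(x)=\rho^{-n}\varphi(x/\rho)$. Take a non-negative $\varphi\in C_c^\infty(\R^n)$ and any $\psi\in\mathscr{S}(\R^n)$, both of integral $1$ (for instance $\psi=\varphi$). Take also a \emph{scale} $\omega(\eps)\in(0,1]$ tending to $0$ with $\eps$. We regularise by
\begin{equation}
\label{reg}
a_{i,\eps}=a_i\ast\varphi_{\omega(\eps)},\qquad f_\eps(t,\cdot)=f(t,\cdot)\ast\psi_\eps,\qquad g_{j,\eps}=g_j\ast\psi_\eps.
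\end{equation}
If $f\in C^\infty([0,T],\E'(\R^n))$, then $(f_\eps)_\eps$ is moderate. Indeed, for each $l$ the uniform boundedness principle gives $c,N$ such that $|\langle\partial_t^lf(t),\phi\rangle|\le c\max_{|\beta|\le N}\Vert\partial^\beta\phi\Vert_{L^\infty}$ for all $t$ and $\phi$. Hence $|\partial_t^l\partial^\alpha f_\eps|\le c_\alpha\eps^{-n-N-|\alpha|}$. The same applies to $g_0,g_1\in\E'(\R^n)$. The coefficients are estimated in \eqref{coeff} below.

\begin{definition}
A \emph{very weak solution} of \eqref{CP} is a moderate net $(u_\eps)_\eps$ which, for some moderate regularisations of the coefficients and the data, satisfies
\begin{equation}
\label{CP_eps}
P_\eps u_\eps:=\partial_t^2u_\eps-\sum_{i=1}^na_{i,\eps}\partial_i^2u_\eps=f_\eps,\qquad u_\eps(0)=g_{0,\eps},\quad\partial_tu_\eps(0)=g_{1,\eps}
\end{equation}
for every $\eps$. The problem is \emph{very weakly well-posed} if it has a very weak solution, and altering the regularisations by negligible nets alters the very weak solution by a negligible net.
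\end{definition}

\subsection{Glaeser's inequality}
\begin{proposition}[\cite{Gl63}]
\label{prop_Glaeser}
Let $a\in C^2(\R^n)$ satisfy $a\ge0$ and $|\partial_j^2a|\le M$, where $M>0$. Then $|\partial_ja|^2\le2Ma$.
\end{proposition}
\begin{proof}
Taylor's formula gives $0\le a(x+he_j)\le a(x)+h\,\partial_ja(x)+Mh^2/2$ for all real $h$. Take $h=-\partial_ja(x)/M$.
\end{proof}

\section{$H^\infty$ well-posedness in arbitrary space dimension}
\label{sec_smooth}
Throughout this section $a_i\in B^\infty(\R^n)$ and $a_i\ge0$. We set $A=\sum_ia_i\partial_i^2$ and $P=\partial_t^2-A$.

\subsection{Sobolev estimates}
Hypothesis \eqref{orth} below holds when $Pu=f$. We state it in this weaker form so that it also covers the approximate solutions of the next subsection.

\begin{proposition}
\label{prop_energy}
Let $k\in\N$, $u\in C^2([0,T],H^\infty)$ and $f\in C([0,T],H^\infty)$, and suppose that
\begin{equation}
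\label{orth}
(Pu-f,\partial_tu)_k=0\quad\text{on }[0,T].
\end{equation}
Then, for $t\in[0,T]$,
\begin{equation}
\label{est}
\Vert u(t)\Vert_k^2+\Vert\partial_tu(t)\Vert_k^2\le C{\rm e}^{Ct}\biggl(\Vert u(0)\Vert_{k+1}^2+\Vert\partial_tu(0)\Vert_k^2+\int_0^t\Vert f(s)\Vert_k^2\,ds\biggr).
\end{equation}
The constant $C$ depends only on $n$, $k$ and an upper bound for the norms $\Vert\partial^\beta a_i\Vert_{L^\infty}$ with $|\beta|\le\max(k,2)$. In particular it does not depend on $T$.
\end{proposition}
\begin{proof}
Define
\[
E(t)=\Vert\partial_tu\Vert_k^2+\Vert u\Vert_k^2+\sum_{|\alpha|\le k}\sum_{i=1}^n\int_{\R^n}a_i|\partial_i\partial^\alpha u|^2\,dx.
\]
For $|\alpha|\le k$, Leibniz' rule gives $\partial^\alpha Au=\sum_i\partial_i(a_i\partial_i\partial^\alpha u)+R_\alpha$, where
\[
R_\alpha=\sum_{i=1}^n\biggl(-(\partial_ia_i)\,\partial_i\partial^\alpha u+\sum_{0\ne\beta\le\alpha}\binom{\alpha}{\beta}(\partial^\beta a_i)\,\partial_i^2\partial^{\alpha-\beta}u\biggr).
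\]
In the terms with $|\beta|\ge2$ at most $k$ derivatives fall on $u$, so their $L^2$-norms are at most $C\Vert u\Vert_k$. Every other term is a constant multiple of $(\partial_ja_i)\,\partial_i\partial^\gamma u$ with $|\gamma|\le k$; for $\beta=e_j$ one takes $\gamma=\alpha-e_j+e_i$. By Proposition \ref{prop_Glaeser},
\[
|(\partial_ja_i)\,\partial_i\partial^\gamma u|^2\le Ca_i|\partial_i\partial^\gamma u|^2.
\]
Hence $\Vert R_\alpha\Vert_0^2\le CE$. Differentiating $E$ and integrating by parts in its last sum, we find
\[
\tfrac12E'=(Pu,\partial_tu)_k+(u,\partial_tu)_k+\sum_{|\alpha|\le k}(R_\alpha,\partial^\alpha\partial_tu)_0.
\]
By \eqref{orth} we may replace $Pu$ with $f$, and the Cauchy--Schwarz inequality gives $E'\le CE+\Vert f\Vert_k^2$. Now \eqref{est} follows from Gr\"onwall's lemma, because $E\ge\Vert u\Vert_k^2+\Vert\partial_tu\Vert_k^2$ and $E(0)\le C\Vert u(0)\Vert_{k+1}^2+\Vert\partial_tu(0)\Vert_k^2$.
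\end{proof}

\subsection{Existence and uniqueness result}
\begin{theorem}
\label{theo_smooth}
For $g_0,g_1\in H^\infty$ and $f\in C([0,T],H^\infty)$, problem \eqref{CP} has exactly one solution $u\in C^2([0,T],H^\infty)$, and it satisfies \eqref{est} for all $k$. If $f\in C^\infty([0,T],H^\infty)$, then $u\in C^\infty([0,T],H^\infty)$.
\end{theorem}
\begin{proof}
The estimate and uniqueness follow from Proposition \ref{prop_energy}. For $m\ge1$ let $J_m$ be the projection which multiplies the Fourier transform by the indicator function of $\{|\xi|\le m\}$. All Sobolev norms are equivalent on the Hilbert space $J_mL^2$, so $J_mA$ is a bounded operator on it. The linear ordinary differential equation
\[
\partial_t^2u_m=J_m(Au_m+f),\qquad u_m(0)=J_mg_0,\quad\partial_tu_m(0)=J_mg_1,
\]
therefore has a solution $u_m\in C^2([0,T],J_mL^2)$. The error
\[
Pu_m-f=-(I-J_m)(Au_m+f)
\]
is orthogonal to $J_mL^2$ in every $H^k$, so \eqref{orth} holds. By \eqref{est}, $(u_m)_m$ is bounded in $C([0,T],H^k)$ for every $k$. Plancherel's theorem then gives
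\[
\Vert Pu_m-f\Vert_k\le Cm^{-1}\Vert Au_m+f\Vert_{k+1}\to0\quad\text{uniformly in }t.
\]
Also $J_mg_j\to g_j$ in every $H^k$. Applying \eqref{est} to $u_m-u_{m'}$, with right-hand side $Pu_m-Pu_{m'}$, we see that $(u_m)_m$ is a Cauchy sequence in $C^1([0,T],H^k)$ for every $k$. Since $\partial_t^2u_m=Au_m+Pu_m$, it converges in $C^2([0,T],H^\infty)$, and its limit solves \eqref{CP}. Higher regularity in $t$ follows from $\partial_t^2u=Au+f$.
\end{proof}

\section{Very weak well-posedness}
\label{sec_vw}
Now let $a_i\in\E'(\R^n)$ with $a_i\ge0$, and define $a_{i,\eps}$ by \eqref{reg}. The only condition on the scale $\omega=\omega(\eps)$ is that, for some $c_0>0$,
\begin{equation}
\label{scale}
\lambda:=\omega^{-1-n/2}\le c_0\ln({\rm e}/\eps),\qquad\eps\in(0,1].
\end{equation}
This allows $\omega=(\ln({\rm e}/\eps))^{-2/(n+2)}$, and also the choice made in \cite{G21}, namely $\omega^{-1}=\ln\ln(\eps^{-1})$ for small $\eps$.

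The functions $a_{i,\eps}$ are non-negative and supported in a compact set $K_0$ independent of $\eps$. For a real test function $\phi$, applying $a_i$ to $\Vert\phi\Vert_{L^\infty}\pm\phi\ge0$ gives $|\langle a_i,\phi\rangle|\le\langle a_i,1\rangle\Vert\phi\Vert_{L^\infty}$. Therefore
\begin{equation}
\label{coeff}
\Vert\partial^\beta a_{i,\eps}\Vert_{L^\infty}\le c_\beta\,\omega^{-n-|\beta|},\qquad\beta\in\N^n.
\end{equation}
In particular the nets $(a_{i,\eps})_\eps$ are moderate.

\begin{proposition}
\label{prop_eps}
For each $k\in\N$ there are $c,N>0$ such that, for all $\eps\in(0,1]$, $v\in C^2([0,T],H^\infty)$ and $t\in[0,T]$,
\begin{equation}
\label{est_eps}
\Vert v(t)\Vert_k^2+\Vert\partial_tv(t)\Vert_k^2\le c\,\eps^{-N}\biggl(\Vert v(0)\Vert_{k+1}^2+\Vert\partial_tv(0)\Vert_k^2+\int_0^T\Vert P_\eps v(s)\Vert_k^2\,ds\biggr).
\end{equation}
\end{proposition}
\begin{proof}
Put $w(s,y)=v(s/\lambda,\omega y)$ and $b_i(y)=\omega^na_{i,\eps}(\omega y)$. As $\lambda^{-2}=\omega^{n+2}$,
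\[
\partial_s^2w-\sum_{i=1}^nb_i(y)\partial_{y_i}^2w=\lambda^{-2}(P_\eps v)(s/\lambda,\omega y),\qquad s\in[0,\lambda T].
\]
We have $b_i\ge0$ and, by \eqref{coeff}, $\Vert\partial^\beta b_i\Vert_{L^\infty}\le c_\beta$. So $w$ satisfies \eqref{est} on $[0,\lambda T]$ with $C$ independent of $\eps$. To return to $v$ we use $\lambda\ge1$ and
\[
\omega^{k-n/2}\Vert h\Vert_k\le\Vert h(\omega\,\cdot)\Vert_k\le\omega^{-n/2}\Vert h\Vert_k.
\]
This gives \eqref{est_eps} with the factor $C\lambda^2\omega^{-2k}{\rm e}^{C\lambda T}$ in place of $c\,\eps^{-N}$. Since $\omega^{-1}\le\lambda$, that factor is at most $c\,\eps^{-N}$ by \eqref{scale}.
\end{proof}

Moderateness and negligibility are local in $x$, so we need a local form of this estimate. If $\chi\in C_c^\infty(\R^n)$ equals $1$ near $K_0$, its derivatives vanish on the supports of the coefficients. Hence
\begin{equation}
\label{cut}
P_\eps(\chi v)=\chi P_\eps v\quad\text{for all }v\in C^\infty([0,T]\times\R^n).
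\end{equation}

\begin{proposition}
\label{prop_nets}
Let $(v_\eps)_\eps$ be a net in $C^\infty([0,T]\times\R^n)$. If the nets $P_\eps v_\eps$, $v_\eps(0)$ and $\partial_tv_\eps(0)$ are all moderate, then $(v_\eps)_\eps$ is moderate. If they are all negligible, then $(v_\eps)_\eps$ is negligible.
\end{proposition}
\begin{proof}
Given a compact set $K$, choose $\chi\in C_c^\infty(\R^n)$ equal to $1$ near $K\cup K_0$, and apply \eqref{est_eps} to $\chi v_\eps$. By \eqref{cut}, the bracket on the right is controlled by the suprema, over $x\in\operatorname{supp}\chi$ and $t\in[0,T]$, of finitely many derivatives of the three given nets. As $k$ is arbitrary, Sobolev's embedding gives the required bounds for $\partial_t^l\partial^\alpha v_\eps$ on $[0,T]\times K$ for $l=0,1$ and all $\alpha$. They extend to every $l$ by induction, since
\[
\partial_t^{l+2}v_\eps=\sum_{i=1}^na_{i,\eps}\partial_i^2\partial_t^lv_\eps+\partial_t^lP_\eps v_\eps
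\]
and the coefficients are moderate.
\end{proof}

\begin{theorem}
\label{theo_vw}
Let $a_i\in\E'(\R^n)$ and $a_i\ge0$ for $i=1,\dots,n$, let $f\in C^\infty([0,T],\E'(\R^n))$ and let $g_0,g_1\in\E'(\R^n)$. Then \eqref{CP} is very weakly well-posed.

More precisely, let $a_{i,\eps}=a_i\ast\varphi_{\omega(\eps)}$, with any mollifier $0\le\varphi\in C_c^\infty(\R^n)$ and any scale satisfying \eqref{scale}. Let $f_\eps,g_{0,\eps},g_{1,\eps}$ be any moderate regularisations of the data, such as those in \eqref{reg}. Then
\begin{itemize}
\item[(i)] for each $\eps$, problem \eqref{CP_eps} has exactly one solution $u_\eps\in C^\infty([0,T]\times\R^n)$, and $(u_\eps)_\eps$ is moderate;
\item[(ii)] if $(u'_\eps)_\eps$ is a very weak solution for regularisations $a'_{i,\eps},f'_\eps,g'_{j,\eps}$ which differ from $a_{i,\eps},f_\eps,g_{j,\eps}$ by negligible nets, then $(u_\eps-u'_\eps)_\eps$ is negligible.
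\end{itemize}
\end{theorem}
\begin{proof}
(i) {\bf Existence.} Fix $\chi$ as in \eqref{cut}. Theorem \ref{theo_smooth} provides a smooth solution $\widetilde u_\eps$ of the problem for $P_\eps$ with data $\chi f_\eps$, $\chi g_{0,\eps}$, $\chi g_{1,\eps}$. On functions vanishing near $K_0$ the operator $P_\eps$ acts as $\partial_t^2$. Therefore
\[
u_\eps=\widetilde u_\eps+(1-\chi)\biggl(g_{0,\eps}+tg_{1,\eps}+\int_0^t(t-s)f_\eps(s)\,ds\biggr)
\]
solves \eqref{CP_eps}, and it is moderate by Proposition \ref{prop_nets}. If $v$ is the difference of two smooth solutions of \eqref{CP_eps}, then \eqref{est_eps} and \eqref{cut} give $\chi v=0$ for every such $\chi$, so $v=0$.

(ii) {\bf Uniqueness.} The net $v_\eps=u_\eps-u'_\eps$ has negligible initial data, and
\[
P_\eps v_\eps=f_\eps-f'_\eps+\sum_{i=1}^n(a_{i,\eps}-a'_{i,\eps})\partial_i^2u'_\eps
\]
is negligible because $(u'_\eps)_\eps$ is moderate. By Proposition \ref{prop_nets}, $(v_\eps)_\eps$ is negligible.
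\end{proof}

\begin{remark}
Part (ii) puts no condition on the sign or the support of $a'_{i,\eps}$. If these functions are non-negative and supported in a fixed compact set, then they also satisfy \eqref{coeff}. These are the only properties of the coefficients that we used. In that case, therefore, the perturbed problem has a unique smooth solution, and it is automatically moderate.
\end{remark}

\section{Consistency and an example}
\label{sec_appl}

\subsection{Consistency with the classical theory}
The convergence statement of \cite[Theorem 6.1]{G21} also follows from \eqref{est}.

\begin{theorem}
Let $0\le a_i\in B^\infty(\R^n)$, $f\in C^\infty([0,T],H^\infty)$ and $g_0,g_1\in H^\infty$. Regularise by \eqref{reg} with an arbitrary scale, and let $u$ and $u_\eps$ be the solutions of \eqref{CP} and \eqref{CP_eps} given by Theorem \ref{theo_smooth}. Then $(u_\eps)_\eps$ is a very weak solution, and $u_\eps\to u$ in $C^1([0,T],H^k)$ for every $k$.
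\end{theorem}
\begin{proof}
Since $a_{i,\eps}\ge0$ and $\Vert\partial^\beta a_{i,\eps}\Vert_{L^\infty}\le\Vert\partial^\beta a_i\Vert_{L^\infty}$, estimate \eqref{est} holds for $P_\eps$ uniformly in $\eps$. Together with Young's inequality and the equation, it bounds $(u_\eps)_\eps$ in every $C^l([0,T],H^k)$, so the net is moderate. Next,
\[
P_\eps(u_\eps-u)=f_\eps-f+\sum_{i=1}^n(a_{i,\eps}-a_i)\partial_i^2u.
\]
The mean value theorem gives $\Vert\partial^\beta(a_{i,\eps}-a_i)\Vert_{L^\infty}\le c_\beta\,\omega(\eps)$, and Plancherel's theorem gives $\Vert h\ast\psi_\eps-h\Vert_k\le c\,\eps\Vert h\Vert_{k+1}$. Hence the right-hand side of \eqref{est}, written for $u_\eps-u$, tends to $0$ uniformly in $t$.
\end{proof}

\subsection{Example: optimality of the scale}
Take $a_1=\delta$, $a_i=0$ for $i\ge2$, $f=0$, $g_1=0$, and $g_0\in C_c^\infty(\R^n)$ with $\partial_1^2g_0(0)=1$. Regularise by \eqref{reg} with an arbitrary scale and a mollifier $\varphi\ge0$ equal to $x_1^2$ near the origin. Then $a_{1,\eps}(x)=\lambda^2x_1^2$ near the origin, where again $\lambda=\omega^{-1-n/2}$.

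Let $u_\eps$ be a smooth solution of \eqref{CP_eps} and put $m_\eps(t)=\partial_1^2u_\eps(t,0)$. Applying $\partial_1^2$ to the equation at $x=0$ gives $m_\eps''=2\lambda^2m_\eps$. Since $m_\eps'(0)=0$,
\[
\partial_1^2u_\eps(T,0)=m_\eps(0)\cosh(\sqrt2\,\lambda T),\qquad m_\eps(0)\to1.
\]
So $(u_\eps)_\eps$ can be moderate only if $\lambda=O(\ln(\eps^{-1}))$ as $\eps\to0$. The growth rate in \eqref{scale} therefore cannot be relaxed in Theorem \ref{theo_vw}.

\end{document}
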